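\documentclass{elsarticle}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\textbf{Proof:}}{\hspace*{\fill}$\Box$\par\medskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Newt}{\mathrm{Newt}}

\begin{document}
\begin{frontmatter}

\title{Detecting matrices and dense factors of sparse polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two results on the number of terms in a factor of a sparse polynomial in characteristic zero. First, for every $d$ we construct polynomials with $s$ terms and degree at most $d$ in each variable that have a factor with at least $s^{d^{1/3}/21}$ terms. The best previous bound, due to Bhargava, Hu and Shaaban \cite{BHS}, is $s^{\Omega(d^{1/3}/\log d)}$. Our construction substitutes, into an alternant, polynomials whose exponents are the columns of a coin-weighing matrix. Second, we prove a matching upper bound $s^{O(d^{1/3})}$ for a family of constructions that contains ours, that of \cite{BHS} and the classical one of \cite{GK}. Thus $d^{1/3}$ is the exact order of the exponent in this family. The exponent for arbitrary polynomials remains undetermined.
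\end{abstract}

\begin{keyword}
sparse polynomial \sep factor sparsity \sep detecting matrix \sep alternant

2020MSC: 12E05, 68W30, 05B20
\end{keyword}

\end{frontmatter}

\section{Introduction}

A polynomial with few terms may have a factor with many terms. The size of this gap limits the speed of every algorithm that factors polynomials given as lists of monomials, and the problem of estimating it goes back to von zur Gathen and Kaltofen \cite{GK}. The standard example is $\prod_{i=1}^n(x_i^d-1)$. It has $s=2^n$ terms, while its factor $\prod_{i=1}^n(1+x_i+\cdots+x_i^{d-1})$ has $s^{\log_2 d}$ terms.

Let $f$ have $s$ terms, $n$ variables and degree at most $d$ in each variable. Bhargava, Saraf and Volkovich \cite{BSV} showed that every factor of $f$ has at most $s^{O(d^2\log n)}$ terms. It is believed that the exponent can be bounded in terms of $d$ alone, see \cite{CS}. Such a bound was proved for symmetric Newton polytopes by Bisht and Saxena \cite{BS}, and was lowered to $O(d)$ in \cite{BHS}. When $d$ is the characteristic of the field, the identity $\sum x_i^d=(\sum x_i)^d$ produces an exponent of order $d$ \cite{BSV,Vol}.

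This identity is not available in characteristic zero, where the exponent $\log_2 d$ was for a long time the largest known, up to a constant factor. Recently, Bhargava, Hu and Shaaban \cite{BHS} reached $\Omega(d^{1/3}/\log d)$. They start from an alternant, which is the product of a Vandermonde determinant and a complete homogeneous polynomial, and replace its variables by linear forms in disjoint sets of variables. Their work leaves open the correct exponent in characteristic zero.

We keep their alternant and their idea of substituting in disjoint variables, but change the polynomials that are substituted. For an alternant of order $r$ one needs a polynomial $P$ with few terms such that the numbers of terms of $P^{r^2}$ and $P^{r^3}$ are polynomially related. The linear forms of \cite{BHS} miss this requirement by a logarithmic factor in the exponent. We meet it by taking as exponents of $P$ the columns of a $0/1$ matrix with few rows and very many distinct column sums. Matrices of this kind come from the coin-weighing problem \cite{CM,Lin65,Lin71}.

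In this way we obtain the exponent $d^{1/3}/21$, with explicit polynomials. We then show that the order $d^{1/3}$ cannot be exceeded by using another Schur polynomial or other substitutions with positive coefficients, in a sense specified in Section~\ref{sec:optimal}. These results do not close the general problem, since our upper bound applies only to this family of constructions. We also claim no symmetry for our Newton polytopes, so we do not improve the lower bound of \cite{BHS} in the symmetric case.

\section{Sparse polynomials}\label{sec:sparse}

This section fixes the notation and states the known facts that we use. Logarithms are taken in base $2$.

\begin{definition}
Let $f\in\F[x_1,\dots,x_n]$. The \emph{support} $\supp(f)$ is the set of exponent vectors of the monomials of $f$ with nonzero coefficient, and the \emph{sparsity} $\|f\|$ is its cardinality. The \emph{individual degree} of $f$ is its largest degree in a single variable. The \emph{Newton polytope} $\Newt(f)$ is the convex hull of $\supp(f)$.
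\end{definition}

We have $\|fg\|\leq\|f\|\,\|g\|$, with equality when $f$ and $g$ have no variable in common. For nonzero $f$ and $g$, Ostrowski's theorem \cite{Ost} states that
\begin{equation}\label{ostrowski}
\Newt(fg)=\Newt(f)+\Newt(g).
\end{equation}

Write
\[
V(z_1,\dots,z_r)=\prod_{i<j}(z_i-z_j),\qquad
h_\ell(z_1,\dots,z_r)=\sum_{a_1+\cdots+a_r=\ell}z_1^{a_1}\cdots z_r^{a_r},
\]
where the $a_i$ are nonnegative integers. The formula for Schur polynomials as quotients of alternants \cite[Chapter I, Section 3]{Mac}, in the case of a partition with one part, reads
\begin{equation}\label{alternant}
V(z_1,\dots,z_r)\,h_\ell(z_1,\dots,z_r)
=\sum_{i=1}^r(-1)^{i+1}z_i^{\ell+r-1}\,V(z_1,\dots,\widehat{z_i},\dots,z_r).
\end{equation}
Here the hat marks an omitted variable. Substituting linear forms in (\ref{alternant}) gives the bound that we are going to improve.

\begin{theorem}\cite[Theorem 3.1]{BHS}\label{previous}
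Let $\F$ have characteristic zero and let $r\geq3$. There is a polynomial $f$ over $\F$ in $r^3$ variables, of individual degree $d=r^3+r-1$, with a factor $g$ such that
\[
\log\|f\|=\Theta(r^2\log r)\quad\mbox{and}\quad\log\|g\|=\Theta(r^3).
\]
\end{theorem}

With the same degree and the same order of upper bound for $\log\|f\|$, we will obtain $\log\|g\|=\Omega(r^3\log r)$.

\section{Detecting matrices}\label{sec:matrices}

We need a $0/1$ matrix with $k$ rows and polynomially many columns for which the sums of $k$ columns take $k^{\Omega(k)}$ values.

\begin{definition}
Consider a $0/1$ matrix whose columns are partitioned into groups. A \emph{selection} consists of one column from each group. We say that the matrix is \emph{detecting} if different selections have different sums over the integers.
\end{definition}

The next theorem is a variant of Lindstr\"om's construction for coin weighing by M\"obius inversion \cite{Lin65,Lin71}. Related constructions appear in \cite{Bsh,CM}. The method is theirs, and we give the proof because we need a version in which only $k$ columns are added.

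\begin{theorem}\label{detecting}
Let $m\geq1$ and $k=2^m$. There is a detecting matrix with $k$ rows, $k$ groups and at most $k^2/2$ columns that has at least $2^{k(m-2)/2}$ selections.
\end{theorem}

\begin{proof}
Index both the rows and the groups by the subsets of $\{1,\dots,m\}$. For a subset $A$, list in any order the sets $S\subseteq A$ for which $|A\setminus S|$ is even. The length of this list is $e_A=2^{|A|-1}$ if $A\neq\emptyset$, and $e_\emptyset=1$. For $1\leq c\leq e_A$, let $\mathcal{S}_{A,c}$ consist of the first $c$ sets of the list. The group $A$ is formed by the columns $b_{A,1},\dots,b_{A,e_A}$, whose entries in row $T$ are
\[
b_{A,c}(T)=\left\{\begin{array}{ll}
1 & \mbox{if } T\cap A\in\mathcal{S}_{A,c},\\
0 & \mbox{otherwise.}
\end{array}\right.
\]
The number of columns is $\sum_A e_A=(3^m+1)/2\leq k^2/2$. The number of selections is
\[
\prod_A e_A=2^{mk/2-k+1}\geq 2^{k(m-2)/2}.
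\]

For a subset $B$, consider the linear functional
\[
\mu_B(b)=\sum_{T\subseteq B}(-1)^{|B\setminus T|}\,b(T).
\]
By the parity condition on the sets of $\mathcal{S}_{A,c}$,
\begin{equation}\label{diagonal}
\mu_A(b_{A,c})=c.
\end{equation}
If there is an element $j\in B\setminus A$, then adding $j$ to $T$ or removing it changes the sign of the summand and leaves $T\cap A$ unchanged. Hence
\begin{equation}\label{triangular}
\mu_B(b_{A,c})=0\quad\mbox{whenever } B\not\subseteq A.
\end{equation}

Take two different selections, given by indices $c(A)$ and $c'(A)$, and let $B$ be maximal under inclusion with $c(B)\neq c'(B)$. Apply $\mu_B$ to the difference of their sums. The groups $A$ that do not contain $B$ contribute zero by (\ref{triangular}). Those that strictly contain $B$ contribute zero by maximality. By (\ref{diagonal}), the result is $c(B)-c'(B)\neq0$, so the two sums are different.
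\end{proof}

\begin{example}
For $m=2$, order the rows and the groups as $\emptyset,\{1\},\{2\},\{1,2\}$. If the last list starts with $\{1,2\}$, the matrix is
\[
\left[\begin{array}{c|c|c|cc}
1&0&0&0&1\\
1&1&0&0&0\\
1&0&1&0&0\\
1&1&1&1&1
\end{array}\right].
\]
The functional $\mu_{\{1,2\}}$ is the row vector $(1,-1,-1,1)$. Its values on the columns are $0,0,0,1,2$, so it recovers the choice made in the last group. For $m=4$ there are $16$ rows, $41$ columns and $2^{17}$ selections.
\end{example}

\section{Constructions of dense factors}\label{sec:construction}

Let $r\geq4$ be a power of $2$, and set $k=r^2$ and $\ell=r^3$. Let $\mathcal{B}\subseteq\{0,1\}^k$ be the set of columns of the matrix of Theorem~\ref{detecting} for $m=2\log r$. For $1\leq i\leq r$, take new variables $t_i,x_{i1},\dots,x_{ik}$ and define
\begin{equation}\label{Pi}
P_i=t_i\sum_{b\in\mathcal{B}}x_{i1}^{b_1}\cdots x_{ik}^{b_k}.
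\end{equation}
Finally, let
\begin{equation}\label{fg}
g=h_\ell(P_1,\dots,P_r)\quad\mbox{and}\quad f=V(P_1,\dots,P_r)\,g.
\end{equation}

\begin{theorem}\label{main}
Over any field of characteristic zero, the polynomial $f$ in (\ref{fg}) is nonzero, has individual degree at most $r^3+r-1$, and
\[
\|f\|\leq r^{5r^2},\qquad \|g\|\geq (r/2)^{r^3}.
\]
In particular, $\|g\|\geq\|f\|^{r/10}$.
\end{theorem}

\begin{proof}
We first estimate $\|g\|$. The coefficients of $P_i$ and of $h_\ell$ are positive integers, so no cancellation occurs in the powers of $P_i$ or in $g$. A selection consists of $k$ columns, and therefore gives a monomial of $P_i^k$. By Theorem~\ref{detecting}, these monomials are distinct and
\[
\|P_i^k\|\geq2^{k(m-2)/2}=(r/2)^{r^2}.
\]
Since $\ell=rk$, the product $P_1^k\cdots P_r^k$ is one of the summands of $g$. Its factors have no variable in common, so $\|g\|\geq(r/2)^{r^3}$. The $P_i$ are distinct, and hence $f\neq0$.

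Now let $L=r^3+r-1$. By (\ref{alternant}),
\begin{equation}\label{expansion}
f=\sum_{i=1}^r(-1)^{i+1}P_i^{L}\,V(P_1,\dots,\widehat{P_i},\dots,P_r).
\end{equation}
Each $P_i$ is multilinear. Thus the $i$-th summand has degree at most $L$ in each variable of $P_i$, and at most $r-2$ in every other variable. This proves the bound on the individual degree.

In a monomial of $P_i^L$, the exponent of $t_i$ is $L$ and each of the other $k$ exponents lies between $0$ and $L$. Therefore
\[
\|P_i^L\|\leq(r^3+r)^{r^2}=r^{3r^2}\left(1+r^{-2}\right)^{r^2}\leq3\,r^{3r^2}.
\]
Each difference $P_a-P_b$ has at most $k^2=r^4$ terms, and the Vandermonde factor in (\ref{expansion}) is a product of $(r-1)(r-2)/2$ such differences. Adding the $r$ summands, we get
\[
\|f\|\leq r\cdot3\,r^{3r^2}\cdot r^{2(r-1)(r-2)}=3\,r^{5r^2-6r+5}\leq r^{5r^2}.
\]
As $r\geq4$, we have $r/2\geq\sqrt r$, and so $\|g\|\geq r^{r^3/2}\geq\|f\|^{r/10}$.
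\end{proof}

The cofactor $V(P_1,\dots,P_r)$ has at most $r^{2r^2}$ terms. The gap therefore already appears in the exact division of one sparse polynomial by another.

Moreover, $g$ is irreducible over $\mathbb{C}$. Indeed, $h_\ell(z_1,\dots,z_r)$ is irreducible over $\mathbb{C}$ for $r\geq3$ and $\ell\geq1$, as a special case of the irreducibility theorem for Schur polynomials of Dvornicich and Zannier \cite{DZ}. Write $P_i=t_iQ_i$. Over the field of rational functions in the $x_{ij}$, the polynomial $g$ is obtained from $h_\ell(t_1,\dots,t_r)$ by rescaling the variables, so it is irreducible over that field. The coefficients $Q_1^\ell$ of $t_1^\ell$ and $Q_2^\ell$ of $t_2^\ell$ are coprime, and Gauss's lemma gives the assertion.

We now pass to an arbitrary degree.

\begin{corollary}\label{alld}
Let $\F$ have characteristic zero and let $d\geq1$. There are polynomials $f$ over $\F$, of individual degree at most $d$ and arbitrarily large sparsity, with a factor $g$ such that
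\[
\|g\|\geq\|f\|^{d^{1/3}/21}.
\]
\end{corollary}

\begin{proof}
If $d\leq66$, the exponent is less than $1$ and we take $f=g=1+x$. Otherwise, let $r$ be the largest power of $2$ with $r^3+r-1\leq d$. Then $r\geq4$ and $d<8r^3+2r<9r^3$, so $r/10>d^{1/3}/21$ and Theorem~\ref{main} applies. In both cases $\|f\|\geq2$, because $f$ has a factor that is not a monomial. Multiplying $N$ copies of the pair in disjoint variables preserves the individual degree and raises both sparsities to the power $N$.
\end{proof}

\section{Optimality of the exponent}\label{sec:optimal}

One might hope for a larger exponent from another identity in place of (\ref{alternant}), or from other polynomials in place of (\ref{Pi}). We show that, within the following limits, only the constant can be improved.

\begin{definition}
A \emph{positive substitution} is a tuple $P=(P_1,\dots,P_r)$ of nonzero polynomials with nonnegative real coefficients, in pairwise disjoint sets of variables, such that each $\supp(P_i)$ lies on an affine hyperplane not containing the origin.

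A \emph{binomial of width at most $w$} is a polynomial $z^a-cz^b$ in at most $w$ of the variables $z_1,\dots,z_r$, where $c\in\mathbb{C}\setminus\{0\}$ and $z^a$, $z^b$ are distinct coprime monomials.
\end{definition}

The hyperplane condition holds for homogeneous polynomials of positive degree. It also holds for (\ref{Pi}), where the exponent of $t_i$ is always $1$. The polynomials $V$ and $\prod_i(z_i-1)$ are products of binomials of width at most $2$. Hence the next theorem covers the example in the introduction, Theorems~\ref{previous} and~\ref{main}, and their analogues for any Schur polynomial.

\begin{theorem}\label{upper}
Let $F=MG\in\mathbb{C}[z_1,\dots,z_r]$ be nonzero, where $M$ is a product of binomials of width at most $w$, with $w\geq1$. Let $P$ be a positive substitution, $f=F(P)$ and $g=G(P)$. If $f$ has individual degree at most $d$, with $d\geq1$, then
\[
\|g\|\leq\|f\|^{11(wd)^{1/3}}.
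\]
\end{theorem}

\begin{proof}
Let $s=\|f\|$, and define
\[
\varphi_i(a)=\log\|P_i^a\|\quad\mbox{and}\quad\Phi(\alpha)=\sum_{i=1}^r\varphi_i(\alpha_i).
\]
We will bound $\Phi(u)$ for $u\in\supp(G)$ by adding three inequalities, and afterwards count the elements of $\supp(G)$.

The function $\varphi_i$ is subadditive and vanishes at $0$. It is nondecreasing, because $P_i$ has nonnegative coefficients. For $1\leq a\leq b$ this gives $\varphi_i(b)\leq\lceil b/a\rceil\varphi_i(a)\leq(2b/a)\varphi_i(a)$. Consequently,
\begin{equation}\label{compare}
\varphi_i(a)\geq\frac12\min\left\{1,\frac ab\right\}\varphi_i(b)\quad\mbox{for all integers } a\geq0,\ b\geq1.
\end{equation}

By the hyperplane condition, different powers of $P_i$ have disjoint supports. Thus, for every polynomial $H$, there is no cancellation in $H(P)$ and
\begin{equation}\label{count}
\|H(P)\|=\sum_{\alpha\in\supp(H)}2^{\Phi(\alpha)}.
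\end{equation}
In particular,
\begin{equation}\label{small}
\|F\|\leq s\quad\mbox{and}\quad\Phi(\alpha)\leq\log s\ \mbox{ for all }\alpha\in\supp(F).
\end{equation}
Since no $P_i$ is constant, it also follows that $F$ has individual degree at most $d$. The same then holds for $G$.

Write $M=\prod_{e=1}^E(z^{a_e}-c_ez^{b_e})$, and let $k_i$ be the number of these factors that involve $z_i$. Call a vector $\theta\in\mathbb{R}^r$ generic if its coordinates are linearly independent over $\mathbb{Q}$. For generic $\theta$ and nonzero $H$, let $v_\theta(H)$ be the unique point of $\supp(H)$ with largest inner product with $\theta$. This point is additive under multiplication of polynomials. Fix $u\in\supp(G)$. In the three inequalities below, the sums run over the indices $i$ with $u_i\geq1$.

\medskip
i) \emph{The size of the cofactor.} For generic $\theta$ we have
\[
v_\theta(M)+v_{-\theta}(M)=\sum_e(a_e+b_e),
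\]
and the $i$-th coordinate of this vector is at least $k_i$. Also, $v_{\pm\theta}(M)\leq v_{\pm\theta}(F)$ in every coordinate. Monotonicity, subadditivity and (\ref{small}) give $\sum_i\varphi_i(k_i)\leq2\log s$. By (\ref{compare}),
\begin{equation}\label{first}
\sum_i\min\left\{1,\frac{k_i}{u_i}\right\}\varphi_i(u_i)\leq4\log s.
\end{equation}

ii) \emph{Convexity.} By (\ref{ostrowski}), the point $u+v_\theta(M)$ is a convex combination $\sum_\alpha\lambda_\alpha\alpha$ of points of $\supp(F)$. Using (\ref{compare}) with $b=d$, we obtain
\[
\sum_\alpha\lambda_\alpha\varphi_i(\alpha_i)\geq\sum_\alpha\lambda_\alpha\frac{\alpha_i}{2d}\,\varphi_i(d)\geq\frac{u_i}{2d}\,\varphi_i(u_i).
\]
Summing over $i$ and applying (\ref{small}) gives
\begin{equation}\label{second}
\sum_i\frac{u_i}{d}\,\varphi_i(u_i)\leq2\log s.
\end{equation}

iii) \emph{Variables that share no binomial.} For each $e$, name the two exponents $a_e,b_e$ as $p_e,q_e$, in either order. We claim that there are integers $n_e\geq0$ such that
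\begin{equation}\label{walk}
u+\sum_e\bigl(p_e+n_e(p_e-q_e)\bigr)\in\supp(F).
\end{equation}
For a single binomial, take the largest integer $n$ with $u+n(p-q)\in\supp(G)$. Only two coefficients of $G$ can contribute to the exponent $u+n(p-q)+p$ of the product, namely those at $u+n(p-q)$ and at $u+(n+1)(p-q)$. The first is nonzero and the second is zero. The claim follows by multiplying by the binomials one at a time.

Say that two distinct indices $i,j$ are neighbours if some factor of $M$ involves both $z_i$ and $z_j$. The index $i$ has at most $(w-1)k_i$ neighbours. As in the proof of the Caro--Wei bound (see \cite{AS}), order the indices uniformly at random, and let $I$ consist of those that precede all their neighbours. Then
\[
\Pr(i\in I)\geq\frac1{(w-1)k_i+1}.
\]
Each factor of $M$ involves at most one variable $z_i$ with $i\in I$. When it involves one, let $p_e$ be the exponent of the monomial in which $z_i$ occurs. With this choice, $q_e$ vanishes on $I$ for every $e$. The point $\alpha$ given by (\ref{walk}) therefore satisfies $\alpha_i\geq u_i$ for all $i\in I$, and so $\sum_{i\in I}\varphi_i(u_i)\leq\log s$. Taking expectations,
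\begin{equation}\label{third}
\sum_i\frac{\varphi_i(u_i)}{(w-1)k_i+1}\leq\log s.
\end{equation}

\medskip
Add (\ref{first}), (\ref{second}) and (\ref{third}). The coefficient of $\varphi_i(u_i)$ is
\[
\min\left\{1,\frac{k_i}{u_i}\right\}+\frac{u_i}{d}+\frac1{(w-1)k_i+1}.
\]
If $k_i=0$ or $k_i\geq u_i$, one of the three summands equals $1$. Otherwise their product is $k_i/\bigl(d((w-1)k_i+1)\bigr)\geq1/(wd)$. In both cases the coefficient is at least $(wd)^{-1/3}$. Hence
\begin{equation}\label{phibound}
\Phi(u)\leq7(wd)^{1/3}\log s\quad\mbox{for all } u\in\supp(G).
\end{equation}

It remains to bound $\|G\|$. Let $W$ be the real span of the vectors $a_e-b_e$, let $\rho=\dim W$, and choose a basis of $W$ among these vectors. Each of the $2^\rho$ patterns of signs of inner products with this basis is realized by a generic $\theta$. Different patterns give different points $v_\theta(F)$. To see this, suppose that $v_\theta(F)=v_{\theta'}(F)$. Then
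\[
\sum_H\bigl\langle\theta,\,v_\theta(H)-v_{\theta'}(H)\bigr\rangle=0,
\]
where $H$ runs over $G$ and the factors of $M$. Every summand is nonnegative, so all of them vanish, and $\theta$ and $\theta'$ select the same monomial in each binomial. We conclude that $2^\rho\leq\|F\|\leq s$.

Next apply (\ref{walk}) with $p_e=a_e$ for all $e$. It shows that $\supp(G)$ is covered by the sets $\alpha-\sum_ea_e+W$, with $\alpha\in\supp(F)$. Each of these sets projects injectively on some $\rho$ coordinates, and so contains at most $(d+1)^\rho$ points of $\{0,\dots,d\}^r$. Since $d+1\leq(1+d^{1/3})^3\leq2^{3d^{1/3}}$, we get
\[
\|G\|\leq s\,(d+1)^{\log s}\leq s^{1+3d^{1/3}}.
\]
Together with (\ref{count}) and (\ref{phibound}), this yields
\[
\|g\|\leq s^{1+3d^{1/3}+7(wd)^{1/3}}\leq s^{11(wd)^{1/3}}.
\]
\end{proof}

\begin{example}
In Theorem~\ref{main} we have $w=2$, $k_i=r-1$ and $d=r^3+r-1$, and the exponent used to bound $\|g\|$ is $u=(r^2,\dots,r^2)$. The coefficients of $\varphi_i(u_i)$ in (\ref{first}), (\ref{second}) and (\ref{third}) are
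\[
\frac{r-1}{r^2},\qquad\frac{r^2}{r^3+r-1},\qquad\frac1r.
\]
All three are asymptotic to $1/r$. The construction thus attains the three inequalities simultaneously, up to constant factors.
\end{example}

\section{Conclusion}

We have constructed, in characteristic zero, polynomials of individual degree at most $d$ and sparsity $s$ with factors of sparsity $s^{\Omega(d^{1/3})}$. This raises the exponent of \cite{BHS} by a factor of order $\log d$. We have also shown that $d^{1/3}$ is the exact order for positive substitutions into identities whose cofactor is a product of binomials of bounded width. A larger exponent would require leaving this family. We do not know whether one exists, nor whether in characteristic zero the exponent is bounded by a function of $d$ for all polynomials.

\begin{thebibliography}{99}

\bibitem{AS}
N.~Alon and J.~H. Spencer.
\newblock {\em The Probabilistic Method}.
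\newblock Wiley, fourth edition, 2016.

\bibitem{BHS}
V.~Bhargava, I.~Hu, and A.~Shaaban.
\newblock On sparsity gaps in symmetric polynomial factors.
\newblock arXiv:2612.07697, 2026.

\bibitem{BSV}
V.~Bhargava, S.~Saraf, and I.~Volkovich.
\newblock Deterministic factorization of sparse polynomials with bounded individual degree.
\newblock {\em J. ACM}, 67(2):8:1--8:28, 2020.

\bibitem{BS}
P.~Bisht and N.~Saxena.
\newblock Derandomization via symmetric polytopes: poly-time factorization of certain sparse polynomials.
\newblock In {\em FSTTCS 2022}, LIPIcs 250, pages 9:1--9:19, 2022.

\bibitem{Bsh}
N.~H. Bshouty.
\newblock Optimal algorithms for the coin weighing problem with a spring scale.
\newblock In {\em Proc. 22nd Conference on Learning Theory}, 2009.

\bibitem{CM}
D.~G. Cantor and W.~H. Mills.
\newblock Determination of a subset from certain combinatorial properties.
\newblock {\em Canad. J. Math.}, 18:42--48, 1966.

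\bibitem{CS}
A.~Chuyoon and A.~Shpilka.
\newblock On factorization of sparse polynomials of bounded individual degree.
\newblock arXiv:2603.07589, 2026.

\bibitem{DZ}
R.~Dvornicich and U.~Zannier.
\newblock Newton functions generating symmetric fields and irreducibility of {S}chur polynomials.
\newblock {\em Adv. Math.}, 222:1982--2003, 2009.

\bibitem{GK}
J.~von~zur Gathen and E.~Kaltofen.
\newblock Factoring sparse multivariate polynomials.
\newblock {\em J. Comput. Syst. Sci.}, 31(2):265--287, 1985.

\bibitem{Lin65}
B.~Lindstr\"om.
\newblock On a combinatorial problem in number theory.
\newblock {\em Canad. Math. Bull.}, 8:477--490, 1965.

\bibitem{Lin71}
B.~Lindstr\"om.
\newblock On {M}\"obius functions and a problem in combinatorial number theory.
\newblock {\em Canad. Math. Bull.}, 14:513--516, 1971.

\bibitem{Mac}
I.~G. Macdonald.
\newblock {\em Symmetric Functions and Hall Polynomials}.
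\newblock Oxford University Press, second edition, 1995.

\bibitem{Ost}
A.~M. Ostrowski.
\newblock \"Uber die {B}edeutung der {T}heorie der konvexen {P}olyeder f\"ur die formale {A}lgebra.
\newblock {\em Jahresber. Deutsch. Math.-Verein.}, 30:98--99, 1921.

\bibitem{Vol}
I.~Volkovich.
\newblock Deterministically factoring sparse polynomials into multilinear factors and sums of univariate polynomials.
\newblock In {\em APPROX/RANDOM 2015}, LIPIcs 40, pages 943--958, 2015.

\end{thebibliography}

\end{document}
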